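# The weights for which the Dirichlet Laplacian is well posed on polyhedra and inner uniform domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Băcuţă, Nistor and Zikatanov showed that the Dirichlet problem on a polyhedron in $\mathbb R^n$ is well posed in $L^2$-Sobolev spaces weighted by a sufficiently small power of the distance to the singular set. For every $1<p<\infty$, we determine all weights for which the weak Dirichlet problem is well posed. The answer is a Muckenhoupt condition with respect to a measure built from the Green function. It holds on every polyhedron, Lipschitz or not, and on every bounded inner uniform domain with the capacity density condition. We deduce the exact range of Kondratiev exponents for all dimensions, all $p$ and all orders of smoothness.

## 1. Introduction

A *polyhedron* is a bounded connected open set $\Omega\subset\mathbb R^n$, $n\ge2$, such that $\partial\Omega=\partial\overline\Omega$ and $\partial\Omega$ lies in finitely many hyperplanes. Its boundary need not be Lipschitz, or even a manifold. Let $S$ be the set of non-smooth boundary points and $\rho=\operatorname{dist}(\cdot,S)$. Throughout, $1<p<\infty$ and $p'=p/(p-1)$.

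For an integer $m\ge0$, the Kondratiev space $\mathcal K^m_{p,a}$ has norm $\sum_{j\le m}\|\rho^{j-a}\nabla^ju\|_{L^p(\Omega)}$. Let $\mathring{\mathcal K}^1_{p,a}$ be the subspace of $\mathcal K^1_{p,a}$ with zero trace on $\partial\Omega\setminus S$, and let $\mathcal K^{-1}_{p,a}=(\mathring{\mathcal K}^1_{p',-a})^*$. For $m\ge1$, let $\mathcal T^m_{p,a}$ be the space of traces of $\mathcal K^m_{p,a}$, with the quotient norm. For $p=2$ this is $\mathcal K^{m-1/2}_{a-1/2}(\partial\Omega)$, by the trace theorem of [BNZ, BMNZ].

The main theorem of [BNZ] states that
$$
(\Delta,\operatorname{tr}):\ \mathcal K^{m+1}_{p,a+1}\longrightarrow \mathcal K^{m-1}_{p,a-1}\times\mathcal T^{m+1}_{p,a+1}\tag{1}
$$
is an isomorphism for $p=2$ and $|a|<\eta$, with an unspecified $\eta>0$.

### 1.1. Previous results

*Polyhedra.* The full proof of the theorem of [BNZ] is in [BMNZ], which also covers curvilinear domains and mixed and interface problems, again for $p=2$ and small $|a|$. Exact ranges of power weights are classical for conical points [K]. In $L^p$ they are known for cones, smooth edges and three-dimensional polyhedra; see Maz'ya and Rossmann [MR]. For higher-dimensional corners there are Hilbert space theories with criteria in terms of model problems [MP, D].

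*Sufficient conditions for other weights.* All $A_p$ weights are admissible on convex polygons and polyhedra [DDO]. On nonconvex Lipschitz polytopes, [OS] treats a restricted range of $p$ and $A_p$ weights that are continuous and positive near the boundary. Seo [Se] obtains solvability for weights built from superharmonic functions, on any domain with a Hardy inequality. Powers of the boundary distance on rough domains are treated in [BMP].

*Necessary and sufficient conditions.* On Lipschitz domains, Shen characterized the gradient estimate for $w=1$, $p>2$ [Sh1], and for $p=2$, $w\in A_1$ [Sh2]. His results allow variable coefficients, and his criterion is a reverse Hölder inequality for all local solutions. The universal unweighted range on Lipschitz domains is due to Jerison and Kenig [JK].

### 1.2. All weights

Let $\Omega\subset\mathbb R^n$ be a bounded domain and $\delta=\operatorname{dist}(\cdot,\partial\Omega)$. Let $d$ be the inner (path) distance in $\Omega$. We write $B(x,r)$ for $d$-balls and $\mathbb B(x,r)$ for Euclidean balls. We make two assumptions.

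**(U)** $\Omega$ is *inner uniform*: there is $c_0\in(0,1)$ such that any $x,y\in\Omega$ are joined by a curve of length at most $d(x,y)/c_0$ on which $\delta(z)\ge c_0\min\{d(x,z),d(y,z)\}$.

**(T)** $\Omega$ satisfies the *capacity density condition*. This holds, for example, if $|\mathbb B(\xi,r)\setminus\Omega|\ge cr^n$ for all $\xi\in\partial\Omega$ and all small $r$.

Lipschitz and NTA domains satisfy both assumptions. So do all polyhedra (Lemma 8).

Let $G$ denote both the Green function and the Green operator of $-\Delta$. Fix $o\in\Omega$ and put
$$\phi=\min\{1,G(\cdot,o)\},\qquad h=\phi/\delta .$$
A *weight* is a function $w>0$ such that $w$ and $\sigma=w^{1-p'}$ are locally integrable in $\Omega$. Nothing is assumed at the boundary. Write $\|f\|_{p,w}^p=\int_\Omega|f|^pw$.

Let $X_{p,w}$ be the completion of $C_c^\infty(\Omega)$ in the norm $\|u/\delta\|_{p,w}+\|\nabla u\|_{p,w}$. It is a reflexive subspace of $W^{1,1}_{\rm loc}(\Omega)$. Let $Y_{p,w}=(X_{p',\sigma})^*$. It consists of the distributions $f+\operatorname{div}F$ with $\delta f,F\in L^p(w)$. Define
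$$
d\mu=h^2dx,\qquad d\nu=h^pw\,dx,\qquad d\tau=h^{p'}\sigma\,dx,\qquad
[w]_p=\sup_B\frac{\nu(B)^{1/p}\,\tau(B)^{1/p'}}{\mu(B)},
$$
where $B$ runs over all $d$-balls. We shall see that $\mu(\Omega)<\infty$. The condition $[w]_p<\infty$ says that $h^{p-2}w$ is an $A_p$ weight on $(\Omega,d,\mu)$.

**Theorem 1.** *Assume (U) and (T). For every $1<p<\infty$ and every weight $w$, the following are equivalent.*

*(a) $[w]_p<\infty$.*

*(b) $-\Delta:X_{p,w}\to Y_{p,w}$ is an isomorphism, and its inverse gives the variational solution $Gf$ for $f\in C_c^\infty(\Omega)$.*

*(c) $\|\nabla G\operatorname{div}F\|_{p,w}\le C\|F\|_{p,w}$ for all vector fields $F\in C_c^\infty(\Omega)$.*

*If $\nu(\Omega)<\infty$ or $\tau(\Omega)<\infty$, the second clause of (b) follows from the first.*

### 1.3. Exact exponents on polyhedra

Let $\Omega$ be a polyhedron. Let each of $E_1,\dots,E_J\subset\overline\Omega$ be a nonempty finite union of compact convex polytopes of dimension less than $n$. Near $z\in\overline\Omega$, the sets $\Omega$ and $E_j$ coincide with $z+\Omega_z$ and $z+E_{j,z}$, where $\Omega_z$ and $E_{j,z}$ are cones (possibly empty). Let $L_z$ be the subspace of translations preserving all these cones, and let $k(z)=\operatorname{codim}L_z$.

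For $z\in S$ we have $k(z)\ge2$. Let $\Lambda(z)>0$ be the first Dirichlet eigenvalue of the intersection of $\Omega_z$ with the unit sphere of $L_z^\perp$. Put
$$
\eta(z)=\sqrt{\Lambda(z)+\tfrac14(k(z)-2)^2},\qquad \lambda(z)=\eta(z)-\tfrac12(k(z)-2).
$$
For $z\notin S$ put $\lambda(z)=1$. These quantities take only finitely many values.

**Theorem 2.** *Let $w=\prod_j\operatorname{dist}(\cdot,E_j)^{-pa_j}$ and $a(z)=\sum_{j:\,z\in E_j}a_j$. Then $w$ is a weight with $[w]_p<\infty$ if and only if*
$$
1-\lambda(z)-\frac{k(z)}{p'}<a(z)<\lambda(z)-1+\frac{k(z)}p\qquad\text{whenever }k(z)\ge1.\tag{2}
$$

In the next two statements $J=1$ and $E_1=S$, so $k(z)$ and $\eta(z)$ depend only on $\Omega_z$.

**Theorem 3.** *Let $\Omega$ be a polyhedron, $1<p<\infty$, $m\ge0$ and $a\in\mathbb R$. The map (1) is an isomorphism if and only if*
$$
\Big|a-k(z)\Big(\frac1p-\frac12\Big)\Big|<\eta(z)\qquad\text{for all }z\in S.\tag{3}
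$$
*In particular, the optimal constant in the theorem of [BNZ] is $\eta=\min_{z\in S}\eta(z)$, and the conclusion fails for every $|a|\ge\eta$.*

**Corollary 4.** *Let $n\ge3$. The map (1) is an isomorphism on every polyhedron in $\mathbb R^n$ if and only if*
$$\Big|a+1-\frac2p\Big|\le\frac12\qquad\text{and}\qquad\Big|a+\frac32-\frac3p\Big|\le\frac12 .$$
*For $p=2$ this is $|a|\le1/2$. For $a=0$ it is $3/2\le p\le3$.*

**What is new.** The main result is Theorem 1. To my knowledge, a characterization of all admissible weights was not known even on three-dimensional polyhedra or on Lipschitz domains. The theorem covers all $p$ and assumes no $A_1$ or $A_p$ condition. This matters, because admissible weights need not even be integrable: on a square, $\rho^{-3}$ is admissible for $p=2$. Theorems 2 and 3 recover the classical exponents in the cases listed above. They extend them, as necessary and sufficient conditions, to all $p$ and all polyhedra in every dimension.

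Implicit constants may depend on $\Omega,o,p,w$ and on fixed parameters such as $M$. They do not depend on points, radii or data.

## 2. The Green function

Sections 2 and 3 assume (U) and (T).

### Geometry

By (U), $D=\sup d$ is finite. For $x\in\Omega$ and $0<r\le D$ there is a point $x^r$ with
$$d(x,x^r)=r/8,\qquad\delta(x^r)\ge c_0r/8 .$$
Indeed, take it on the curve from $x$ to a point at distance at least $D/4$.

For $M\ge1$ put
$$W_M(x)=\{y:\ d(x,y)\le M\min(\delta(x),\delta(y))\}.$$
By (U), each $y\in W_M(x)$ is joined to $x$ by a curve of length $\lesssim\delta(x)$ on which $\delta\approx\delta(x)$. We call this a *Harnack curve*. The function $\phi$ is continuous and positive, and it is harmonic near $\partial\Omega$. Hence $\phi\approx\phi(x)$ and $h\approx h(x)$ on $W_M(x)$.

Let $Q_x=B(x,\delta(x)/(100n))$. Choose a countable set $\mathcal N\subset\Omega$ such that the balls $Q_x$, $x\in\mathcal N$, cover $\Omega$ and the balls $\frac15Q_x$ are disjoint. Comparing volumes shows that each family $\{W_M(x)\}_{x\in\mathcal N}$ has bounded overlap.

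### Two known results

First, (T) implies that $\Omega$ is regular for the Dirichlet problem and that there is $\alpha>0$ with the following property ([A]; [HKM, Ch. 6]). If $\xi\in\partial\Omega$, $r\le\operatorname{diam}\Omega$, and $u$ is bounded and harmonic in $\Omega\cap\mathbb B(\xi,r)$ and vanishes continuously on $\partial\Omega\cap\mathbb B(\xi,r)$, then
$$|u(y)|\lesssim(|y-\xi|/r)^\alpha\sup|u|.\tag{4}$$

Second, (U) implies the boundary Harnack principle ([ALM], [GS], [BM, Theorem 1.1]).

**(BHP)** There are $A\ge2$ and $r_0>0$ with the following property. Let $x\in\Omega$ and $r<r_0$. Let $u,v$ be positive, bounded and harmonic in $B(x,Ar)$, and tend to zero as $\delta\to0$ in that ball. Then
$$\sup_{B(x,r)}u/v\lesssim\inf_{B(x,r)}u/v .$$

The references use balls centred on the boundary of the completion of $(\Omega,d)$. If $\delta(x)<2r$, then $B(x,r)$ lies in such a ball of radius $3r$. Otherwise (BHP) is Harnack's inequality. We decrease $r_0$ so that $\phi=G(\cdot,o)$ on $\{\delta<r_0\}$.

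### Estimates

Let $\Gamma$ be the fundamental solution of $-\Delta$ and $\Gamma_r(y)=r^{2-n}\Gamma(y/r)$. Estimates like (ii) below are known [Bo, GS]. We prove the form we need.

**Lemma 5.** *Let $M\ge1$, $x\in\Omega$ and $r=\delta(x)$.*

*(i) On $B(x,r/4)\times B(x,r/4)$, the function $G(y,z)-\Gamma_r(y-z)$ is harmonic in each variable and is $O(r^{2-n})$.*

*(ii) If $y,z\in B(x,Mr)$ and $d(y,z)\ge r/M$, then*
$$G(y,z)\approx r^{2-n}\,\frac{\phi(y)\phi(z)}{\phi(x)^2}.$$

*(iii) If $y\in B(x,Mr)$, then $\phi(y)\lesssim(\delta(y)/r)^\alpha\phi(x)$.*

*Proof.* Let $m_0$ be the maximum of $G(\cdot,x)$ on $\partial B(x,r/2)$. By the maximum principle, $G(\cdot,x)\le m_0$ outside $B(x,r/2)$. So (4) gives
$$G(y,x)\lesssim m_0(\delta(y)/r)^\alpha\qquad\text{if }\delta(y)<r/2.\tag{5}$$

Let $g$ be the Green function of $B(x,r)$ with pole $x$. The function $v=m_0-G(\cdot,x)+g$ is harmonic and nonnegative in $B(x,r)$. Follow the segment from $x$ to a nearest boundary point. By (5), $v\ge m_0/2$ at its point with $\delta=\kappa r$, for a small fixed $\kappa$. By Harnack's inequality, $v\gtrsim m_0$ at the point where $m_0$ is attained. There $v=g\approx r^{2-n}$. Therefore
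$$0\le G(\cdot,x)-g\le m_0\lesssim r^{2-n}\quad\text{in }B(x,r).\tag{6}$$
Applying (6) with pole $z$ proves (i).

It also follows that
$$G(y,z)\approx\delta(z)^{2-n}\qquad\text{if }y\in W_M(z),\ d(y,z)\ge\delta(z)/M.\tag{7}$$
For $d(y,z)\le\delta(z)/2$ this follows directly from (6). Otherwise apply Harnack's inequality along a Harnack curve from $y$ to $z$, stopped when it first meets $\partial B(z,\delta(z)/2)$.

For (ii), take $s=\kappa r$, with $\kappa=\kappa(M)$ so small that $(A+2)s<\min\{r_0,r/(2M)\}$. Put $y'=y$ if $\delta(y)\ge s$, and $y'=y^s$ otherwise. Define $z'$ likewise. At most two applications of (BHP) give
$$\frac{G(y,z)}{\phi(y)\phi(z)}\approx\frac{G(y',z)}{\phi(y')\phi(z)}\approx\frac{G(y',z')}{\phi(y')\phi(z')}.$$
Now $y',z'\in W_{M'}(x)$ for some $M'=M'(M)$, and $d(y',z')\ge r/(2M)$. So (7) proves (ii).

For (iii), if $\delta(y)<r/2$, combine (5), (6) and (ii) with $z=x$. Otherwise $y\in W_{2M}(x)$. ∎

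## 3. Proof of Theorem 1

We use two observations repeatedly.

* The adjoint of $\Delta:X_{p,w}\to Y_{p,w}$ is $\Delta:X_{p',\sigma}\to Y_{p',\sigma}$. Replacing $(p,w)$ by $(p',\sigma)$ interchanges $\nu$ and $\tau$, so it preserves (a). It also preserves (c), because $\nabla G\operatorname{div}$ is symmetric.
* A function in $C^\infty(\Omega)$ with finite $X_{p,w}$-norm belongs to $X_{p,w}$. To see this, multiply it by cutoffs $\chi_j\in C_c^\infty(\Omega)$ with $\chi_j=1$ on $\{\delta>1/j\}$ and $|\nabla\chi_j|\lesssim1/\delta$, and use dominated convergence.

The proof passes through two conditions:

**(Loc)** $w(B)^{1/p}\sigma(B)^{1/p'}\lesssim|B|$ for all $B=B(x,r)$ with $r\le\delta(x)/2$.

**(Car)** For each $M\ge1$, uniformly in $x\in\Omega$,
$$\nu(B(x,M\delta(x)))\lesssim\nu(Q_x),\qquad\tau(B(x,M\delta(x)))\lesssim\tau(Q_x).$$

**Lemma 6.** *Suppose the inequality in (Loc) holds for $r\le\varepsilon\delta(x)$, for some $\varepsilon>0$. Then (Loc) holds. Moreover, $w(W_M(x))\lesssim w(Q_x)$ and $\sigma(W_M(x))\lesssim\sigma(Q_x)$ for every $M$.*

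*Proof.* We may assume $\varepsilon\le1/(100n)$. For such a ball $B$ and $E\subset B$, Hölder's inequality gives $|E|\le w(E)^{1/p}\sigma(B)^{1/p'}$. Hence $w(B)\lesssim(|B|/|E|)^pw(E)$.

It follows that $B(y,\varepsilon\delta(y))$ and $B(z,\varepsilon\delta(z))$ have comparable $w$-measure when $|y-z|\le\varepsilon\delta(y)/4$. Cover $W_M(x)$ by boundedly many such balls and chain along Harnack curves. This gives $w(W_M(x))\lesssim w(B(x,\varepsilon\delta(x)))$. The same holds for $\sigma$. Since $B(x,\delta(x)/2)\subset W_1(x)$, all claims follow. ∎

### Step 1: (c) implies (Loc)

This is the classical necessity argument for $A_p$. Let $B_1=B(x,s)$ and $B_2=B(x+10se_1,s)$, where $s\le\varepsilon\delta(x)$. For some $c_n>0$,
$$\partial_1^2\Gamma(y)=c_n(ny_1^2-|y|^2)|y|^{-n-2}.$$
Suppose $y$ lies in one of the two balls and $z$ in the other. If $\varepsilon$ is small, Lemma 5(i) gives
$$-\partial_{y_1}\partial_{z_1}G(y,z)=\partial_1^2\Gamma(y-z)+O(\delta(x)^{-n})\gtrsim s^{-n}.$$

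Apply (c) to $F=fe_1$ with $0\le f\in C_c^\infty(B_1)$. This gives $w(B_2)^{1/p}\int f\lesssim s^n\|f\|_{p,w}$. Letting $f\to\sigma1_{B_1}$ in $L^p(w)$, we obtain
$$w(B_2)^{1/p}\sigma(B_1)^{1/p'}\lesssim s^n.$$
The same holds with the balls interchanged. Multiply the two inequalities and use $|B_2|\le w(B_2)^{1/p}\sigma(B_2)^{1/p'}$. This proves the inequality in (Loc) for $B_1$, and Lemma 6 applies.

### Step 2: (c) implies (Car)

We construct a field $F$, supported far from the boundary, whose solution is comparable to a multiple of $\phi$ near the boundary.

Fix $M$, and let $x\in\Omega$ and $r=\delta(x)$. Let $L\ge32M/c_0$ be a constant to be chosen. Suppose first that $Lr\le D$. Put
$$x'=x^{Lr},\qquad\mathcal E=\{y\in B(x,2Mr):\delta(y)<r/2\},\qquad\beta=r^{2-n}/\phi(x).$$
By Lemma 5(ii), $G(\cdot,x)\approx\beta\phi$ on $\mathcal E$.

For $y\in\mathcal E$, both $\delta(x')$ and $d(y,x')$ are comparable to $Lr$. Lemma 5(ii) and (iii), centred at $x'$, give
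$$G(y,x')\lesssim(Lr)^{2-n}\frac{\phi(y)}{\phi(x')}\lesssim L^{2-n-\alpha}\beta\phi(y).$$
These constants are independent of $L$. Fix $L=L(M)$ so large that $G(\cdot,x')\le\frac12G(\cdot,x)$ on $\mathcal E$.

Let $\gamma:[0,1]\to\Omega$ be a Lipschitz parametrization of a Harnack curve from $x$ to $x'$. Let $\zeta$ be a smooth radial bump of integral one, with $0\le\zeta\lesssim r^{-n}$, whose radius is a small fixed multiple of $r$. Define
$$F(y)=\int_0^1\zeta(y-\gamma(t))\,\gamma'(t)\,dt .$$
Then $|F|\lesssim r^{1-n}$, the support of $F$ lies in some $W_{M'}(x)$, and
$$\operatorname{div}F=\zeta(\cdot-x)-\zeta(\cdot-x').$$
By the mean value property, $u=G\operatorname{div}F$ equals $G(\cdot,x)-G(\cdot,x')$ on $\{\delta<r/2\}$. So $u$ is harmonic there, and $u\approx\beta\phi$ on $\mathcal E$.

Let $\mathcal N'$ be the set of $y\in\mathcal N$ such that $\delta(y)<r/4$ and $Q_y$ meets $B(x,Mr)$. For $y\in\mathcal N'$, the segment from $y$ to a nearest boundary point lies in $\mathcal E$, apart from its endpoint. By Lemma 5(iii), its point $y'$ with $\delta(y')=\kappa\delta(y)$ satisfies $u(y')\le u(y)/2$, for a small fixed $\kappa$. The mean value property of $\nabla u$ then gives
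$$\beta h(y)\approx\frac{u(y)}{\delta(y)}\le2\max_{[y,y']}|\nabla u|\lesssim\delta(y)^{-n}\int_{W_{M''}(y)}|\nabla u|,$$
with $M''$ independent of $x$ and $y$. Hölder's inequality, Lemma 6 and (Loc) yield
$$\beta^p\nu(Q_y)\lesssim\int_{W_{M''}(y)}|\nabla u|^pw .$$

Sum over $y\in\mathcal N'$, using bounded overlap and (c). Since $r^{1-n}/\beta=h(x)$,
$$\sum_{y\in\mathcal N'}\nu(Q_y)\lesssim\beta^{-p}\|F\|_{p,w}^p\lesssim h(x)^pw(Q_x)\approx\nu(Q_x).$$
The part of $B(x,Mr)$ not covered by these balls lies in $W_{8M}(x)$. By Lemma 6, its $\nu$-measure is $\lesssim\nu(Q_x)$. This proves the estimate when $\delta(x)\le D/L(M)$.

It remains to treat larger $\delta(x)$. Let $M_0=2/c_0$ and $s=D/(2L(M_0))$. Cover the compact set $\{c_0s/8\le\delta\le2s\}$ by finitely many $Q_{x_i}$ centred in it. If $\delta(y)<s$, then $y^s$ lies in this set, so $y\in B(x_i,M_0\delta(x_i))$ for some $i$. Hence $\nu(\Omega)<\infty$. Since $\nu(Q_x)$ is bounded below on the compact set $\{\delta\ge D/L(M)\}$, the estimate holds there too.

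The estimate for $\tau$ follows by duality.

### Step 3: (a) is equivalent to (Loc) and (Car)

The energy estimate is (c) for $p=2$ and $w=1$. So Step 2 gives
$$\mu(B(x,M\delta(x)))\lesssim\mu(Q_x),\qquad\mu(\Omega)<\infty.\tag{8}$$

Assume (a). Then (Loc) holds, because $h\approx h(x)$ on $B(x,\delta(x)/2)$. For $B=B(x,M\delta(x))$, (8) and Hölder's inequality give
$$\nu(B)^{1/p}\tau(B)^{1/p'}\lesssim\mu(Q_x)\le\nu(Q_x)^{1/p}\tau(Q_x)^{1/p'}.$$
Since $Q_x\subset B$, both inequalities in (Car) follow.

Conversely, assume (Loc) and (Car). Balls $B=B(x,r)$ with $r\le\delta(x)/2$ are handled by (Loc). If $\delta(x)/2<r\le D$, put $y=x^r$. Then $Q_y\subset B\subset B(y,9\delta(y)/c_0)$, so
$$\nu(B)^{1/p}\tau(B)^{1/p'}\lesssim\nu(Q_y)^{1/p}\tau(Q_y)^{1/p'}\lesssim\mu(Q_y)\le\mu(B).$$
If $r>D$, then $B=\Omega$, and $\nu(\Omega)$ and $\tau(\Omega)$ are finite by (Car).

### Step 4: (Loc) and (Car) imply (b)

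Let $f,F\in C_c^\infty(\Omega)$. Put $u=G(f+\operatorname{div}F)$ and $g=\delta|f|+|F|$. We claim that
$$\|u/\delta\|_{p,w}+\|\nabla u\|_{p,w}\lesssim\|g\|_{p,w}.\tag{9}$$
For $x\in\mathcal N$, choose $\chi\in C_c^\infty(3Q_x)$ with $0\le\chi\le1$ and $\chi=1$ on $2Q_x$. Write $u=u_1+u_2$, where $u_1=G(\chi f+\operatorname{div}(\chi F))$.

*The local part.* Let $\mathcal M$ be the Hardy–Littlewood maximal operator. By Lemma 5(i), on $Q_x$,
$$|u_1|/\delta+|\nabla u_1|\lesssim|\nabla\operatorname{div}(\Gamma*(\chi F))|+\mathcal M(g1_{3Q_x}).$$
By (Loc), $w$ is an $A_p$ weight on the cube circumscribed about $3Q_x$. Repeated reflection extends it to an $A_p(\mathbb R^n)$ weight, with constant independent of $x$. For such weights, $\mathcal M$ and Calderón–Zygmund operators are bounded on the weighted $L^p$ space [CF]. Thus
$$\int_{Q_x}(|u_1|/\delta+|\nabla u_1|)^pw\lesssim\int_{3Q_x}g^pw .$$
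These inequalities can be summed over $x\in\mathcal N$.

*The far part.* Let $y\in Q_x$, $z\notin2Q_x$ and $t=d(y,z)$. Then $\delta(y),\delta(z)\lesssim t$. Choose $v\in\mathcal N$ with $y^t\in Q_v$. Then $\delta(v)\approx t$, and
$$y,z\in\widehat Q_v:=B(v,M_1\delta(v))$$
for a fixed $M_1\ge1$. By Lemma 5(ii),
$$\frac{G(y,z)}{\delta(y)\delta(z)}\approx\frac{h(y)h(z)}{\mu(Q_v)}.$$
By Harnack's inequality and interior estimates in each variable, the same upper bound holds for $|\nabla_yG|/\delta(z)$, $|\nabla_zG|/\delta(y)$ and $|\nabla_y\nabla_zG|$. Hence, on $Q_x$,
$$|u_2|/\delta+|\nabla u_2|\lesssim\mathcal Ag:=h\sum_{v\in\mathcal N}\frac{1_{\widehat Q_v}}{\mu(Q_v)}\int_{\widehat Q_v}gh .$$

The operator $\mathcal A$ resembles the positive Bergman operator of Békollé–Bonami theory [BB]. We bound it by the duality argument for sparse operators from [CMP].

Let $0\le q\in L^{p'}(\sigma)$. Define $\tilde g$ and $\tilde q$ by $gh\,dx=\tilde g\,d\tau$ and $qh\,dx=\tilde q\,d\nu$. Then
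$$\|\tilde g\|_{L^p(\tau)}=\|g\|_{p,w},\qquad\|\tilde q\|_{L^{p'}(\nu)}=\|q\|_{p',\sigma}.$$
Let $\mathcal M_\tau$ and $\mathcal M_\nu$ be the maximal operators formed with $\tau$- and $\nu$-averages over the balls $\widehat Q_v$. By (Car), $\tau(5\widehat Q_v)\lesssim\tau(\widehat Q_v)$, and likewise for $\nu$. The $5r$-covering lemma and interpolation show that these operators are bounded on $L^p(\tau)$ and $L^{p'}(\nu)$ respectively.

By (Car) and (Loc),
$$\frac{\tau(\widehat Q_v)\nu(\widehat Q_v)}{\mu(Q_v)}\lesssim\frac{\tau(Q_v)\nu(Q_v)}{\nu(Q_v)^{1/p}\tau(Q_v)^{1/p'}}=\tau(Q_v)^{1/p}\nu(Q_v)^{1/p'}.$$
Using Hölder's inequality and the bounded overlap of the $Q_v$, we obtain
$$
\begin{aligned}
\int q\,\mathcal Ag&\lesssim\sum_v\tau(Q_v)^{1/p}\Big(\inf_{Q_v}\mathcal M_\tau\tilde g\Big)\,\nu(Q_v)^{1/p'}\Big(\inf_{Q_v}\mathcal M_\nu\tilde q\Big)\\
&\lesssim\|\mathcal M_\tau\tilde g\|_{L^p(\tau)}\|\mathcal M_\nu\tilde q\|_{L^{p'}(\nu)}\lesssim\|g\|_{p,w}\|q\|_{p',\sigma}.
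\end{aligned}
$$
This proves (9).

In particular $u\in X_{p,w}$. By (9) and density of the data, $-\Delta:X_{p,w}\to Y_{p,w}$ is onto. The same argument shows that its adjoint is onto, so $-\Delta$ is also injective. Taking $F=0$ shows that its inverse agrees with $G$ on $C_c^\infty(\Omega)$. This proves (b).

### Step 5: conclusion

Since $\|\operatorname{div}F\|_{Y_{p,w}}\le\|F\|_{p,w}$, (b) implies (c). So (a), (b) and (c) are equivalent.

Finally, suppose that $\Delta:X_{p,w}\to Y_{p,w}$ is an isomorphism and that $\nu(\Omega)<\infty$. For $f\in C_c^\infty(\Omega)$, the maximum principle gives $|Gf|\le C_f\phi$, and interior estimates give $|\nabla Gf|\le C_fh$. Hence $Gf\in X_{p,w}$, and (b) holds. If instead $\tau(\Omega)<\infty$, apply this to the adjoint and use $[\sigma]_{p'}=[w]_p$. ∎

## 4. Polyhedra: proof of Theorem 2

Choose a finite family $\mathcal H$ of hyperplanes that covers $\partial\Omega$ and such that each $E_j$ is a union of cells of the resulting arrangement. Since $\partial\Omega=\partial\overline\Omega$, both $\overline\Omega$ and $\mathbb R^n\setminus\Omega$ are unions of closed $n$-dimensional cells. The tangent cones at $z$ depend only on the cell containing $z$. So there are finitely many of them, and $S$ is a union of cells.

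We use the following fact.

**(F)** There are $C_1,t_0>0$ such that, if some hyperplanes of $\mathcal H$ all lie within distance $t<t_0$ of a point $x$, then they have a common point within distance $C_1t$ of $x$.

Indeed, an inconsistent linear system has residual bounded below. For a consistent system, the distance to the solution set is bounded by a multiple of the residual.

Call $\mathbb B(z,R)$ *conical* if every hyperplane of $\mathcal H$ meeting it contains $z$. In a conical ball, $\Omega$ and $E_j$ coincide with $z+\Omega_z$ and $z+E_{j,z}$.

**Lemma 7.** *Fix $N\ge1$. For every $x\in\Omega$ and all sufficiently small $r$, uniformly in $x$, there are $z\in\overline\Omega$ and $R\approx r$ such that $\mathbb B(x,r)\subset\mathbb B(z,R)$ and $\mathbb B(z,NR)$ is conical.*

*Proof.* Let $t_j=((N+1)(C_1+1))^jr$. For some $0\le j\le\#\mathcal H$, no hyperplane has distance from $x$ in $(t_j,t_{j+1}]$. By (F), the hyperplanes within distance $t_j$ of $x$ have a common point $z$ with $|z-x|\le C_1t_j$. If there are none, take $z=x$. Put $R=(C_1+1)t_j$.

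A hyperplane meeting $\mathbb B(z,NR)$ is within distance $t_{j+1}$ of $x$. It is therefore within distance $t_j$, and so contains $z$. Since this conical ball meets $\Omega$, we have $z\in\overline\Omega$. ∎

**Lemma 8.** *Every polyhedron satisfies (U) and (T).*

*Proof.* Each boundary point lies in a closed convex $n$-dimensional cell disjoint from $\Omega$. This gives (T).

Let $K$ be a component of some $\Omega_z$. The hyperplanes through $z$, translated to the origin, cut space into open convex cones $P$. Fix a unit vector $e_P$ in each. Given $x,y\in K\cap\mathbb B(0,R)$, choose $P,P'\subset K$ with $x\in\overline P$ and $y\in\overline{P'}$. Consider the path
$$x\to x+Re_P\to Re_P\to Re_{P'}\to y+Re_{P'}\to y .$$
The middle piece is the dilate of a fixed curve in $K$ on the unit sphere. The other pieces are segments.

This path lies in $\mathbb B(0,2R)$ and has length less than $C_2R$, for a fixed $C_2\ge1$. By convexity, $\operatorname{dist}(x+te_P,\partial K)\ge ct$, and likewise on the last segment. On the rest of the path the distance to $\partial K$ is at least $cR$.

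Now let $x,y\in\Omega$ with $d(x,y)$ small. Apply Lemma 7 with $r=2d(x,y)$ and $N=4$. The connected set $B(x,r)$ lies in a single $z+K$, so the translated path verifies (U).

If $d(x,y)$ is bounded below, apply Lemma 7 with a fixed small $r$ to $x$ and $y$ separately. The initial segments above lead into a fixed compact subset of $\Omega$. Any two points of that set are joined by a curve of bounded length in a larger fixed compact subset. This again verifies (U). ∎

### The local form of $h$ and $w$

Let $K$ be a component of $\Omega_z$, and let $\omega_K$ be its intersection with the unit sphere of $L_z^\perp$. Use coordinates $(t,r\theta)\in L_z\times L_z^\perp$ with $|\theta|=1$.

If $z\in S$, let $\psi_K>0$ be the first Dirichlet eigenfunction of $\omega_K$. Choose $\lambda_K>0$ so that $U_K=r^{\lambda_K}\psi_K(\theta)$ is harmonic. Since $\omega_K$ has the exterior density property, $U_K$ vanishes continuously on $\partial K$. Put $h_K=U_K/\operatorname{dist}(\cdot,\partial K)$.

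If $z\notin S$, put $h_K=1$ and $\lambda_K=1$. For $z\in\partial\Omega\setminus S$, the cone $K$ is a half-space, and we put $U_K=\operatorname{dist}(\cdot,\partial K)$.

In all cases $\lambda(z)=\min_K\lambda_K$. Let
$$w_z=\prod_{j:\,z\in E_j}\operatorname{dist}(\cdot,E_{j,z})^{-pa_j}.$$
The functions $h_K$ and $w_z$ are invariant under $L_z$. They are homogeneous of degrees $\lambda_K-1$ and $-pa(z)$ respectively.

Fix $N=AC_2+4$. Suppose $\mathbb B(z,NR)$ is conical and $NR<r_0$, and put $V=K\cap\mathbb B(0,R)$. We claim that there are $b,b'>0$, depending on $z,K,R$, such that
$$h(z+\cdot)\approx b\,h_K,\qquad w(z+\cdot)\approx b'\,w_z\qquad\text{on }V,\tag{10}$$
with uniform implicit constants.

Consider $w$ first. The factors with $z\in E_j$ equal their conical models on $V$. For the other factors $\operatorname{dist}(z,E_j)\ge NR$, so they are comparable to constants.

Now consider $h$. If $z\in\Omega$, then $z+V\subset W_1(z)$, and the claim is clear. If $z\in\partial\Omega$, take $y\in z+V$. By the proof of Lemma 8, $z+V\subset B(y,C_2R)$. Also $B(y,AC_2R)\subset(z+K)\cap\mathbb B(z,NR)$. Apply (BHP) to $\phi$ and $U_K(\cdot-z)$. Since $\delta(z+\cdot)=\operatorname{dist}(\cdot,\partial K)$ on $V$, this proves (10).

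### Finiteness of $\nu$ and $\tau$

If $k(z)=0$, then $z\in\Omega\setminus\bigcup_jE_j$, and $\nu$ is finite near $z$. For $k(z)\ge1$, put
$$I_K=\int_{\omega_K}h_K^pw_z\,d\theta,$$
with counting measure if $k(z)=1$. By (10) and polar coordinates, $\nu$ is finite near $z$ if and only if the upper inequality in (2) holds at $z$ and all the $I_K$ are finite.

If $z'\in\overline\Omega$ is close to $z$ and $z'\notin z+L_z$, then $L_{z'}\supset L_z\oplus\mathbb R(z'-z)$. Hence $k(z')<k(z)$. If $\nu$ is finite near all such $z'$, then $I_K<\infty$ by (10), compactness and Fubini's theorem. Induction on $k$ therefore gives:

**(I)** If the upper inequality in (2) holds at all points with $1\le k<\ell$, then $\nu$ is finite near all those points, and $I_K<\infty$ at all points with $1\le k\le\ell$.

The dual weight $\sigma$ has the same form as $w$, with $(p,a_j)$ replaced by $(p',-a_j)$. Consequently
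$$
\begin{aligned}
\nu(\Omega)<\infty&\iff\text{all upper inequalities in (2) hold},\\
\tau(\Omega)<\infty&\iff\text{all lower inequalities in (2) hold}.
\end{aligned}\tag{11}
$$
Taking $B=\Omega$ in the definition of $[w]_p$ shows that (2) is necessary.

### Sufficiency

Assume (2). By (11), $w$ is a weight, and the quotient defining $[w]_p$ is bounded on balls whose radius is bounded below.

For a small ball $B=B(x,r)$, Lemma 7 gives $B\subset z+V$, with $V$ as in (10) and $R\approx r$. The integrals of $h_K^pw_z$ and $h_K^{p'}w_z^{1-p'}$ over $K\cap\mathbb B(0,1)$ are finite and take finitely many values. By homogeneity,
$$\nu(B)\lesssim b^pb'R^{\,n+p(\lambda_K-1-a(z))},\qquad\tau(B)\lesssim b^{p'}(b')^{1-p'}R^{\,n+p'(\lambda_K-1+a(z))}.$$
Hence $\nu(B)^{1/p}\tau(B)^{1/p'}\lesssim b^2R^{\,n+2(\lambda_K-1)}$.

On the other hand, $B$ contains $\mathbb B(x^r,c_0r/16)$. On this ball $\delta\gtrsim R$, so $h\gtrsim bR^{\lambda_K-1}$ by (10), homogeneity and compactness. Thus $\mu(B)\gtrsim b^2R^{\,n+2(\lambda_K-1)}$, and $[w]_p<\infty$. ∎

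## 5. Proof of Theorem 3 and Corollary 4

Let $w=\rho^{-ap}$, $X=X_{p,w}$ and $Y=Y_{p,w}$. At points of $\partial\Omega\setminus S$, condition (2) reads $-1/p'<0<1/p$. At points of $S$ it is exactly (3).

### Step 1: reduction to $\Delta:X\to Y$

In $\mathbb B(x,\rho(x))$, the boundary is a disjoint union of full hyperplane sections of the ball. By (F), at most one of them meets $\mathbb B(x,c\rho(x))$, for a small fixed $c$. The Whitney construction therefore gives balls $\mathbb B_i$ of radii $r_i$ covering $\Omega$, such that:

* the balls $4\mathbb B_i$ have bounded overlap;
* $\rho\approx r_i$ on $4\mathbb B_i$;
* $\Omega\cap4\mathbb B_i$ is the whole ball or a half-ball.

For functions with zero trace, Hardy's inequality in the half-balls gives
$$\|u/\delta\|_{p,w}\lesssim\|u/\rho\|_{p,w}+\|\nabla u\|_{p,w}.$$
Also $\delta\le\rho$. Cutting off and mollifying, we obtain $X=\mathring{\mathcal K}^1_{p,a+1}$. The same argument for $(p',-a)$ gives $Y=\mathcal K^{-1}_{p,a-1}$.

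Since the trace map is onto, (1) is an isomorphism exactly when
$$\Delta_m:=\Delta:\ X\cap\mathcal K^{m+1}_{p,a+1}\to\mathcal K^{m-1}_{p,a-1}$$
is bijective. For $m\ge1$, the next two facts show that $\Delta_m$ is bijective if and only if $\Delta_0:X\to Y$ is.

*Fact 1. If $u\in X$ and $\Delta u\in\mathcal K^{m-1}_{p,a-1}$, then $u\in\mathcal K^{m+1}_{p,a+1}$.*

Standard regularity in balls and half-balls gives
$$\sum_{j\le m+1}r_i^j\|\nabla^ju\|_{L^p(\Omega\cap\mathbb B_i)}\lesssim\sum_{j\le m-1}r_i^{j+2}\|\nabla^j\Delta u\|_{L^p(\Omega\cap2\mathbb B_i)}+\sum_{j\le1}r_i^j\|\nabla^ju\|_{L^p(\Omega\cap2\mathbb B_i)}.$$
Multiply by $r_i^{-a-1}$ and sum the $p$-th powers.

*Fact 2. For each $\Phi\in Y$ there is $v\in X$ with $\Delta v-\Phi\in\mathcal K^{m-1}_{p,a-1}$.*

By Hahn–Banach, $\Phi=f+\operatorname{div}F$ with $\rho f,F\in L^p(w)$. Split $f$ and $F$ into disjointly supported pieces $f_i,F_i$ carried by $\Omega\cap\mathbb B_i$. In the half-ball case, extend $f_i$ and the tangential components of $F_i$ oddly, and the normal component evenly. Put
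$$v_i=-\Gamma_{r_i}*(f_i+\operatorname{div}F_i).$$
This function is harmonic outside $\overline{\mathbb B_i}$, and in the half-ball case it is odd. The Calderón–Zygmund estimate gives
$$\|v_i\|_{L^p(4\mathbb B_i)}+r_i\|\nabla v_i\|_{L^p(4\mathbb B_i)}\lesssim r_i^2\|f_i\|_{L^p}+r_i\|F_i\|_{L^p}.$$
Take standard cutoffs $\chi_i\in C_c^\infty(3\mathbb B_i)$ equal to one on $2\mathbb B_i$. Then $v=\sum_i\chi_iv_i\in X$, and
$$\Delta v-\Phi=\sum_i(2\nabla\chi_i\cdot\nabla v_i+v_i\Delta\chi_i).$$
This sum lies in $\mathcal K^{m-1}_{p,a-1}$ by interior estimates for harmonic functions.

Theorems 1 and 2 now show that (3) is sufficient. For necessity, assume that $\Delta_0$ is an isomorphism. Then so is its adjoint, which has parameters $(p',-a)$.

### Step 2: necessity where $k(z)<n$

We use the Bessel function solutions familiar from the theory of edges [MR].

Suppose (3) fails at a point $z$ with $k=k(z)<n$, and choose $k$ minimal. Write $\lambda=\lambda(z)$. Passing to the adjoint if necessary, we may assume that the lower inequality in (2) fails:
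$$\kappa:=1-\lambda-k/p'-a\ge0 .$$
Choose $K$ with $\lambda_K=\lambda$. By minimality of $k$ and (I), $I_K<\infty$.

For $g\in C_c^\infty(L_z\times(0,\infty))$, let $u=g(t,r)\psi_K(\theta)$ on $K$. Suppose first that $g$ is supported near the origin. Translate $u$ to $z$ and extend it by zero to $\Omega$. Then $u$ is smooth. The gradient estimate for the positive harmonic function $U_K$ gives $|u|/\delta+|\nabla u|\le C_gh_K$. Since $I_K<\infty$, we have $u\in X$.

On the support of $u$ we have $\delta\le r$. Therefore
$$\|u/\delta\|_{p,w}\lesssim\|\Delta u\|_Y\le\|\delta\Delta u\|_{p,w}\le\|r^2\Delta u/\delta\|_{p,w}.$$
Put
$$s=\frac kp-1-a,\qquad\mathcal L=\partial_r^2+\frac{k-1}r\partial_r-\frac{\Lambda(z)}{r^2}.$$
Integrating in $\theta$ and cancelling $I_K$, we get
$$\iint|r^sg|^p\,\frac{dr}r\,dt\lesssim\iint|r^{s+2}(\Delta_t+\mathcal L)g|^p\,\frac{dr}r\,dt .$$
Both sides scale in the same way under dilations. So this holds for all $g\in C_c^\infty(L_z\times(0,\infty))$.

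Since $\dim L_z\ge1$, we may take $g=\chi(t/T)e^{it_1}b(r)$, with a fixed bump $\chi$. Dividing by $T^{n-k}$ and letting $T\to\infty$ gives
$$\int_0^\infty|r^sb|^p\,\frac{dr}r\lesssim\int_0^\infty|r^{s+2}(\mathcal L-1)b|^p\,\frac{dr}r\qquad\text{for }b\in C_c^\infty(0,\infty).\tag{12}$$

Let $\mathsf K_{\eta(z)}$ be the modified Bessel function of the second kind. The function $b_0=r^{1-k/2}\mathsf K_{\eta(z)}(r)$ solves $(\mathcal L-1)b_0=0$. Both $b_0$ and $b_0'$ decay exponentially at infinity. Near zero, $b_0\approx r^{2-k-\lambda}$ and $|rb_0'|\lesssim b_0$. In particular $r^sb_0\approx r^\kappa$ there.

Insert $b_0$ into (12), cut off smoothly on $[\varepsilon,2\varepsilon]$ and on $[1/\varepsilon,2/\varepsilon]$. We obtain
$$\int_{2\varepsilon}^1r^{\kappa p}\,\frac{dr}r\lesssim\varepsilon^{\kappa p}.$$
This is false as $\varepsilon\to0$, both for $\kappa>0$ and for $\kappa=0$. So (3) holds whenever $k(z)<n$.

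### Step 3: necessity where $k(z)=n$

At these points, all the intervals in (3) have the same midpoint $n(1/p-1/2)$. Together with Step 2, this shows that either all upper inequalities in (2) hold or all lower ones do. By (11), $\nu(\Omega)<\infty$ or $\tau(\Omega)<\infty$. The last assertion of Theorem 1 gives $[w]_p<\infty$, and Theorem 2 then gives (3). This proves Theorem 3. ∎

### Proof of Corollary 4

Put $\vartheta=1/p-1/2$, so $|\vartheta|<1/2$. The stated conditions are $|a-2\vartheta|\le1/2$ and $|a-3\vartheta|\le1/2$.

Assume them. If $k(z)=2$, then $\eta(z)=\pi/\omega$, where $\omega<2\pi$ is the largest opening angle at $z$. Thus $\eta(z)>1/2$, and (3) holds at $z$. If $k=k(z)\ge3$, then
$$|a-k\vartheta|\le|a-3\vartheta|+(k-3)|\vartheta|\le\frac{k-2}2<\eta(z).$$
So (3) holds on every polyhedron.

For necessity of the first condition, take a polygon with an angle close to $2\pi$, multiplied by $(0,1)^{n-2}$. It has points with $k=2$ and $\eta(z)$ arbitrarily close to $1/2$.

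For the second, remove from a three-dimensional cube a thin closed pyramid with apex at the centre and base on a face. Multiply the result by $(0,1)^{n-3}$. Over the apex, $k=3$. As the pyramid gets thinner, $\Lambda(z)\to0$, because a point of $S^2$ has zero capacity. Hence $\eta(z)\to1/2$. Theorem 3 shows that both conditions are necessary. ∎
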